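\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{MT}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathrm{K}^{\mathrm M}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}

\title{Universal norms and the scope of transfer principles for Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izquierdo and Lucchini Arteche proved that a nonzero element of a countable $\ell$-special field of characteristic $0$ and cohomological dimension $\delta\geq1$ is a universal norm for an algebraic extension of dimension $\leq\delta-1$. We show that this principle:
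\begin{itemize}
\item[-] holds in every characteristic, for symbols of any degree in Milnor $\mathrm K$-theory;
\item[-] holds over all countable Hilbertian fields, for finitely many arbitrary classes at once;
\item[-] fails for some countable fields, and for some uncountable special or Hilbertian fields.
\end{itemize}
We also show that countability cannot be removed from their construction of totally ramified extensions of small dimension. As an application, we prove the higher Serre's conjecture II, outside types $E_6$ and $E_7$, under the optimal assumption on the field.

\medskip
\textbf{MSC Classes:} 11E72, 12E25, 12G05, 12G10, 19D45.
\end{abstract}

\section{Introduction}

\subsection*{Two transfer principles}

Let $F/K$ be an algebraic extension. A class $x$ in the Milnor group $\K_q(K)$ is a \emph{universal norm} for $F/K$ if it is a norm from each finite subextension. A field is \emph{$\ell$-special} if its absolute Galois group is pro-$\ell$. The article \cite{ILA} of Izquierdo and Lucchini Arteche is built on the following two results.
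\begin{itemize}
\item[(T1)] \cite[Thm.~3.4]{ILA} A complete discretely valued field of characteristic $0$ whose residue field is countable of cohomological dimension $\delta$ has a totally ramified extension of cohomological dimension $\delta$.
\item[(T2)] \cite[Thm.~3.12]{ILA} If $K$ is countable, $\ell$-special, of characteristic $0$ and of cohomological dimension $\delta\geq1$, then each $x\in K^\times$ is a universal norm for an algebraic extension of cohomological dimension $\leq\delta-1$.
\end{itemize}
Since then, Gambardella and Kartas \cite{GK} have used explicit extensions with universal norms to prove Kato and Kuzumaki's conjectures for several fields of iterated Laurent series. Izquierdo, Lucchini Arteche and Manzano Flores \cite{ILAM} have computed the dimension of maximally complete fields of rank one and mixed characteristic, which gives a substitute for (T1) if transcendental extensions are allowed. Our purpose is to find out which hypotheses in (T1) and (T2) are really needed.

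\subsection*{Universal norms in every characteristic}

An imperfect field has two natural dimensions: Kato's cohomological dimension $\cd$, and Gille's separable dimension $\sd$, which puts no bound on $[K:K^p]$. They agree for perfect fields. \emph{In the whole article, $\dim$ denotes either one of them.}

\begin{MT}[Special fields]\label{A}
Let $1\leq q\leq\delta$ and let $K$ be a countable $\ell$-special field of any characteristic with $\dim K\leq\delta$. Every symbol $x\in\K_q(K)$ is a universal norm for an algebraic extension $F/K$ with $\dim F\leq\delta-q$. If $\dim=\sd$, one can take $F/K$ separable.
\end{MT}

The prime $\ell$ may be equal to the characteristic. Our second theorem applies in particular to all infinite finitely generated fields, and it is not restricted to symbols.

\begin{MT}[Hilbertian fields]\label{B}
Let $1\leq q\leq\delta$ and let $K$ be a countable Hilbertian field of any characteristic with $\dim K\leq\delta$. Given $x_1,\dots,x_r\in\K_q(K)$, there is an algebraic extension $F/K$ with $\dim F\leq\delta-q$ for which all the $x_j$ are universal norms. If $\dim=\sd$, one can take $F/K$ separable.
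\end{MT}

The bound $\delta-q$ is optimal. Indeed, by the projection formula, a universal norm for a field of dimension $\leq m$ annihilates the Galois cohomology of $K$ in degree $m+1$. For $x=\{t_1,\dots,t_q\}$ over $\overline\Q(t_1,\dots,t_\delta)$, or over the fixed field of an $\ell$-Sylow subgroup of its absolute Galois group, this forces $m\geq\delta-q$.

\subsection*{The limits of the transfer principles}

One would like (T1) and (T2) to hold for all fields. They do not.

\begin{MT}[Counterexamples]\label{C}~
\begin{itemize}
\item[(i)] For every $\delta\geq2$, there are a countable field $K$ of characteristic $0$ with $\cd(K)=\delta$ and an element $x\in K^\times$ such that $\cd(F)=\delta$ whenever $x$ is a universal norm for $F/K$.
\item[(ii)] For $\delta=2$, the same phenomenon occurs over a Hilbertian field of characteristic $0$ and cardinality $\aleph_1$ and, for each prime $\ell$, over an $\ell$-special one.
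\item[(iii)] Let $\tilde K$ be a complete discretely valued field of characteristic $0$ whose residue field is $\F_p((t))^\sep$, a field of cohomological dimension $1$. Then every totally ramified algebraic extension of $\tilde K$ has cohomological dimension $2$.
\end{itemize}
\end{MT}

Thus, of the three hypotheses ``countable'', ``$\ell$-special'' and ``characteristic $0$'' in (T2), exactly the last one can be deleted. Part (iii) disproves the expectation of \cite[Rem.~3.5]{ILA} that (T1) extends to uncountable residue fields. Part (i) contradicts \cite[Prop.~3.14]{ILA}, which asserts (T2) for all countable fields when $\delta=2$. The construction given there ensures that $\Br(F)=0$, but it does not control the Brauer groups of the finite extensions of $F$. The main theorems of \cite{ILA} do not depend on that proposition.

We do not obtain a characterization of the countable fields that satisfy (T2). The example in (i) exploits the absence of Hall subgroups in $A_5$, and we leave open the case of a prosolvable absolute Galois group.

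\subsection*{Applications to norm groups and to the higher Serre's conjecture II}

For a $K$-scheme $Z$ of finite type, let $N_q(Z/K)\subset\K_q(K)$ be the subgroup generated by the norms from the finite extensions over which $Z$ has a point. The next statement is \cite[Thm.~4.1]{ILA} in characteristic $0$.

\begin{MT}[Transfer for norm groups]\label{D}
Let $m,q,r\geq0$ and let $K$ be any field with $\dim K\leq m+r$. Let $Z$ be a scheme of finite type over a countable subfield $K_0$ of $K$. Suppose that $N_q(Z_F/F)=\K_q(F)$ whenever $\dim F\leq m$ and $F$ is algebraic over a countable subextension of $K/K_0$. Then $N_{q+r}(Z_K/K)=\K_{q+r}(K)$.
\end{MT}

The higher Serre's conjecture II of \cite{ILA} predicts that $N_q(Z/K)=\K_q(K)$ for torsors under semisimple simply connected groups when $\cd(K)\leq q+2$. It is proved in \cite[Cor.~4.14]{ILA} outside types $E_6$ and $E_7$, while the converse \cite[Prop.~4.11]{ILA} only yields $\sd(K)\leq q+2$. We close the gap between these two conditions.

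\begin{MT}[The optimal hypothesis]\label{E}
For a field $K$ and an integer $q\geq0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sd(K)\leq q+2$;
\item[(b)] $N_q(Z/L)=\K_q(L)$ for every finite extension $L/K$ and every torsor $Z$ under a semisimple simply connected $L$-group without factors of type $E_6$ or $E_7$.
\end{itemize}
\end{MT}

\subsection*{Organization of the article}

Section \ref{s2} contains preliminaries. Theorems \ref{A} and \ref{B} are proved in Section \ref{s3}, Theorem \ref{C} in Section \ref{s4}, and Theorems \ref{D} and \ref{E} in Section \ref{s5}.

\section{Preliminaries and notations}\label{s2}

\subsection{The two dimensions}

Let $K$ be a field of characteristic $p\geq0$. For a prime $\ell\neq p$, set $H^{n+1}_\ell(K):=H^{n+1}(K,\mu_\ell^{\otimes n})$. If $p>0$ and $R$ is an $\F_p$-algebra, set
\[H_p^{n+1}(R):=\operatorname{coker}\bigl(\Phi-1:\Omega^n_R\to\Omega^n_R/d\Omega^{n-1}_R\bigr),\]
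where $\Phi$ is the inverse Cartier operator, so that $\Phi(a\dlog b_1\wedge\dots\wedge\dlog b_n)=a^p\dlog b_1\wedge\dots\wedge\dlog b_n$. Milnor $\mathrm K$-theory acts on $H^*_\ell(K)$. A \emph{symbol} in $H_\ell^{n+1}(K)$ is a class $\chi\cdot\{b_1,\dots,b_n\}$ with $\chi\in H^1(K,\Z/\ell)$. Symbols generate $H_\ell^{n+1}(K)$ if $\ell=p$, and also if $\mu_\ell\subset K$ by the norm residue theorem. In particular they do so when $K$ is $\ell$-special.

We have $\sd(K)\leq n$ if and only if $H^{n+1}_\ell(L)=0$ for all primes $\ell$ and all finite separable $L/K$. We have $\cd(K)\leq n$ if and only if this vanishing holds for all finite $L/K$ and, when $p>0$, moreover $\Omega_K^{n+1}=0$.

\begin{lemma}\label{dim}
\textup{(i)} Neither $\sd$ nor $\cd$ increases in an algebraic extension. If $p>0$, then $\cd(K)\leq n$ if and only if $\sd(K)\leq n$ and $\Omega^{n+1}_K=0$.

\textup{(ii)} If $K$ is $\ell$-special and $H_\ell^{n+1}(K)=0$, then $\sd(K)\leq n$.
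\end{lemma}

\begin{proof}
For (i), the only point to check is that $H_p^{n+1}(K)=0$ implies $H_p^{n+1}(L)=0$ when $L/K$ is purely inseparable. Kato's $p$-primary group $H^{n+1}(L,\Q_p/\Z_p(n))$ has $H^{n+1}_p(L)$ as its $p$-torsion subgroup, and it is generated by the classes $\chi\cdot\{b_1,\dots,b_n\}$ with $\chi$ in the divisible group $H^1(L,\Q_p/\Z_p)=H^1(K,\Q_p/\Z_p)$ (see \cite[\S3.2]{Ka80} and \cite[Part II, App.~A]{GMS}). Choose $k$ with $b_i^{p^k}\in K$ for all $i$, and write $\chi=p^{kn}\chi'$. The above class is then $\chi'\cdot\{b_1^{p^k},\dots,b_n^{p^k}\}$, which comes from $H^{n+1}(K,\Q_p/\Z_p(n))=0$.

For (ii), let $L/K$ be finite separable. Then $H_\ell^{n+1}(L)=H^i(L,\nu)$, where $(i,\nu)=(n+1,\Z/\ell)$ if $\ell\neq p$, while $i=1$ and $\nu$ is the kernel of $\Phi-1$ on $\Omega^n_{K^\sep}$ if $\ell=p$. As the Galois group is pro-$\ell$, the module induced from $\nu$ along $L/K$ is an iterated extension of copies of $\nu$. Shapiro's lemma gives the result.
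\end{proof}

\subsection{Obstructions and towers}

We now isolate the enumeration procedure of \cite[\S3]{ILA}.

\begin{definition}
An \emph{$m$-obstruction} over $K$ is a class $\alpha\in H_\ell^{m+1}(L)$, for some prime $\ell$ and some finite separable $L/K$. An extension $M/K$ \emph{kills} it if $\alpha$ vanishes over every factor of $L\otimes_KM$. When $\dim=\cd$ and $p>0$, the elements of $\Omega_K^{m+1}$ are also called $m$-obstructions, and $M$ kills those that vanish in $\Omega_M^{m+1}$.
\end{definition}

An extension of dimension $\leq m$ kills all $m$-obstructions. Conversely, an increasing union $\bigcup K_i$ that kills all the $m$-obstructions over all the $K_i$ has dimension $\leq m$, by Lemma \ref{dim}(i). A countable field has countably many $m$-obstructions.

\begin{lemma}[cf.~{\cite[Prop.~3.1]{ILA}}]\label{LS}
If $\dim K\leq m$, every countable subfield $K_0$ of $K$ lies in a countable subfield of dimension $\leq m$.
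\end{lemma}

\begin{proof}
Each $m$-obstruction over a countable subfield $K_i$ is killed by a finitely generated subextension of $K/K_i$. Hence some countable $K_{i+1}\subset K$ kills all of them. Take $\bigcup K_i$.
\end{proof}

Call an algebraic extension \emph{admissible} if it is separable or if $\dim=\cd$.

\begin{lemma}\label{tower}
Let $K$ be countable and let $\mathcal C$ be a class of pairs $(M,y)$, with $M/K$ finite admissible and $y\in\K_q(M)^r$. Assume that, for each $(M,y)\in\mathcal C$ and each $m$-obstruction over $M$, there is $(M',y')\in\mathcal C$ such that $M'\supset M$ kills the obstruction and $N_{M'/M}(y')=y$. Then every $(K,x)\in\mathcal C$ is the first term of a sequence $(M_i,y_i)$ in $\mathcal C$ with
\[M_i\subset M_{i+1},\qquad N_{M_{i+1}/M_i}(y_{i+1})=y_i,\qquad \dim\textstyle\bigcup_i M_i\leq m.\]
If $K$ is $\ell$-special, the only cohomological obstructions that have to be considered are the symbols in $H^{m+1}_\ell(M)$.
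\end{lemma}

\begin{proof}
Number the obstructions over $M_i$ as soon as $M_i$ is built. Fix a surjection $i\mapsto(a_i,b_i)$ from $\mathbb N$ to $\mathbb N^2$ with $a_i\leq i$, and choose $M_{i+1}$ so as to kill the $b_i$-th obstruction over $M_{a_i}$. This amounts to killing finitely many obstructions over $M_i$. The last assertion follows from Lemma \ref{dim}(ii).
\end{proof}

Note that the components of $x$ are universal norms for $\bigcup M_i$ over $K$.

\section{Transfer principles for universal norms}\label{s3}

\subsection{Special fields}

In characteristic $0$, the following proposition is due to Rost, Suslin and Joukhovitski. We lift to characteristic $0$, as Gille did for cyclic algebras in \cite{Gi00}, and then deform the resulting extension to a separable one.

\begin{proposition}\label{step}
Let $K$ be an $\ell$-special field, let $\alpha\in H^n_\ell(K)$ be a nonzero symbol, and let $x\in K^\times$ satisfy $\alpha\cdot\{x\}=0$. Then $x$ is a norm from a separable extension of degree $\ell$ that kills $\alpha$.
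\end{proposition}

\begin{proof}
For $n=1$, this is the splitting criterion for cyclic algebras. Let $n\geq2$. In characteristic $0$, Theorems 1.21 and A.1 of \cite{SJ} show that $x$ is a norm from the residue field of a single closed point of a norm variety for $\alpha$, and Rost's norm principle \cite[Thm.~0.3]{HW} allows us to take this point of degree $\ell$. From now on, $p>0$.

\emph{Step 1: lifting.} Assume that $\ell=p$ or that $K$ is perfect, so that all finite extensions of $K$ have $\ell$-power degree. Let $\tilde K$ be a complete discretely valued field of characteristic $0$ with residue field $K$, containing $\mu_\ell$. For each finite $E/\tilde K$ with residue field $\bar E$, lifting symbols defines an injection $H^*_\ell(\bar E)\to H^*_\ell(E)$, compatible with restriction (for $\ell=p$, see \cite{Ka82} or \cite[\S2.2]{ILA}). Hence $\alpha$ and $x$ lift to a nonzero symbol $\tilde\alpha$ and a unit $\tilde x$ with $\tilde\alpha\cdot\{\tilde x\}=0$.

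Apply the characteristic $0$ case over the fixed field of an $\ell$-Sylow subgroup, and descend to a finite level. We get $E/\tilde K$ of degree prime to $\ell$, and $E'/E$ of degree $\ell$ killing $\tilde\alpha$, with $\tilde x=N_{E'/E}(y)$ for a unit $y$. The residue field of $E$ is $K$. By injectivity, the residue field $M$ of $E'$ kills $\alpha$. Thus $[M:K]=\ell$ and $x=N_{M/K}(\bar y)$.

\emph{Step 2: the case $\ell\neq p$.} Apply Step 1 to the perfect closure of $K$. The extension obtained comes from a separable extension $M/K$ of degree $\ell$, which kills $\alpha$, and $x^{p^k}\in N_{M/K}(M^\times)$ for some $k$. Since $x^\ell$ is a norm as well, so is $x$.

\emph{Step 3: the case $\ell=p$.} It remains to treat the case where Step 1 gives $M=K(b^{1/p})$. If $x\notin K^p$, then $M=K(x^{1/p})$ and we take $b=x$. If $x\in K^p$, then $x$ is a norm from every extension of degree $p$. So it suffices to kill $\alpha$ by a separable extension of degree $p$ from which $b$ is a norm.

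Put $A=K[s,T]/(T^p-sT-b)$, and let $A^h$ be its base change to the henselization of $K[s]$ at $s=0$. This is a henselian local ring with residue field $M$. Denote its maximal ideal by $\mathfrak m$. Modulo exact forms, the kernel of the surjection $\Omega^{n-1}_{A^h}\to\Omega^{n-1}_M$ is generated by the forms $a\dlog u_1\wedge\dots\wedge\dlog u_{n-1}$ with $a\in\mathfrak m$. Each such $a$ can be written $e^p-e$ by Hensel's lemma. Hence $H^n_p(A^h)\to H_p^n(M)$ is injective, and $\alpha$ vanishes over $A^h$.

It therefore vanishes over $A\otimes_{K[s]}K[C]$ for some connected affine \'etale neighbourhood $C\to\A^1_K$ of $0$ with a rational point above $0$. Special fields are ample \cite[Thm.~5.8.3]{Ja}, so $C(K)$ is infinite. Specializing at a point where $s=s_0\neq0$, we find that the \'etale algebra $K[T]/(T^p-s_0T-b)$ kills $\alpha$. Its factors have $p$-power degree and none of them is $K$, so it is a field. The norm of $T$ is $b$.
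\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $m=\delta-q$. We check, by induction on $q$ and for all $K$ at once, that Lemma \ref{tower} applies to the class of pairs $(M,y)$ where $y\in\K_q(M)$ is a symbol.

Let $q=1$. A symbol $\alpha\in H_\ell^{m+1}(M)$ satisfies $\alpha\cdot\{y\}=0$ because $\sd(M)\leq m+1$, and Proposition \ref{step} deals with it. Suppose next that $\dim=\cd$ and that $M$ is imperfect. Take $b=y$ if $y\notin M^p$, and any $b\notin M^p$ otherwise. Then $y$ is a norm from $M'=M(b^{1/p})$. The space $\Omega^1_M$ has dimension $\leq m+1$ and its nonzero element $db$ vanishes in $\Omega^1_{M'}$. So $M'$ kills $\Omega_M^{m+1}$.

Let $q\geq2$. Write $y=\{z,a\}$ with $z$ a symbol and $a\in M^\times$, and fix an $m$-obstruction over $M$. By the case $q=1$, the element $a$ is a universal norm for an admissible $F/M$ with $\dim F\leq m+q-1$. By induction, there is a finite admissible $F'/F$ killing the obstruction, with $z=N_{F'/F}(z')$ for a symbol $z'$. These data descend to a finite admissible extension $M'/M_0$, where $M_0$ is a finite subextension of $F/M$. Writing $a=N_{M_0/M}(a')$, we get $y=N_{M'/M}(\{z',a'\})$ from the projection formula.
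\end{proof}

\subsection{Hilbertian fields}

Over an arbitrary countable field, Theorem \ref{A} only expresses a class as a sum of norms from several fields. We will place these fields on one curve, and then merge them into a single closed point.

\begin{lemma}\label{gen}
Let $K$ be countable with $\sd(K)\leq m+q$, where $q\geq1$. Let $\mathcal S$ be a set of finite subextensions of $K^\sep/K$, stable under enlargement, such that each subextension with $\sd\leq m$ contains a member of $\mathcal S$. Then the norms from the members of $\mathcal S$ generate $\K_q(K)$.
\end{lemma}

\begin{proof}
Let $x$ be a symbol, $\ell$ a prime and $K_\ell$ the fixed field of an $\ell$-Sylow subgroup. By Theorem \ref{A}, over $K_\ell$ the class $x$ is a norm from a finite separable extension containing a member of $\mathcal S$. Hence $x_{K'}\in N_{M/K'}(\K_q(M))$ for some finite subextension $K'$ of $K_\ell/K$ and some $M\in\mathcal S$. So $[K':K]\,x$ is a norm from $M$. As $\ell$ varies, these degrees have no common prime factor.
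\end{proof}

\begin{lemma}\label{split}
Let $K$ be infinite, let $L/K$ be finite separable and let $\alpha\in H_\ell^{m+1}(L)$ with $m\geq1$. Let $M_1,\dots,M_s$ be finite separable extensions of $K$ that kill $\alpha$. There is a smooth, quasi-projective, geometrically integral $K$-variety $Z$ with $Z(M_i)\neq\emptyset$ for all $i$, such that every extension $M/K$ with $Z(M)\neq\emptyset$ kills $\alpha$.
\end{lemma}

\begin{proof}
Using Weil restriction, and replacing the $M_i$ by the factors of the $L\otimes_KM_i$, we may assume that $L=K$.

\emph{Case $\ell\neq p$.} Choose a finite Galois extension $N/K$ with group $\Gamma$, containing $\mu_\ell$ and the $M_i$. For $N$ large enough, $\alpha$ is inflated from a class $a\in H^{m+1}(\Gamma,\mu_\ell^{\otimes m})$ that vanishes on each $\Gamma_i=\mathrm{Gal}(N/M_i)$. Dimension shifting with coinduced $\Gamma$-modules gives a finite $\Gamma$-module $B$ and a class $\beta\in H^2(\Gamma,B)$ that vanishes on each $\Gamma_i$ and is sent to $a$ by an iterated connecting map. Any field that kills the inflation of $\beta$ kills $\alpha$.

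Let $\Gamma'$ be the extension of $\Gamma$ by $B$ defined by $\beta$, and let $U$ be the free locus of a faithful $K$-linear representation of $\Gamma'$. Set $Z=(U\times\operatorname{Spec}N)/\Gamma'$, so that $Z_N\simeq U_N/B$. An $M$-point of $Z$ gives a lift of $\mathrm{Gal}(M^\sep/M)\to\Gamma$ to $\Gamma'$. Conversely, the twist of $U_M$ by such a lift maps to $Z_M$, and it is a dense open subset of an affine space by Hilbert's Theorem 90. So $Z(M)\neq\emptyset$ exactly when $M$ kills the inflation of $\beta$.

\emph{Case $\ell=p$.} A $p$-basis of $K$ is a $p$-basis of every $M_i$. For a large enough finite part $b_1,\dots,b_n$ of it, the class $\alpha$ is represented by a form $\sum_Ia_I\dlog b_I$, and the equation
\[\sum_Ia_I\dlog b_I=\sum_I(e_I^p-e_I)\dlog b_I+\sum_{J,\theta}d\bigl(c_{J,\theta}^{\,p}\,b^\theta\dlog b_J\bigr)\]
has a solution $(e,c)$ over each $M_i$. Here $I$ and $J$ run over the subsets of $\{1,\dots,n\}$ of sizes $m$ and $m-1$, and $\theta$ runs over $\{0,\dots,p-1\}^n$. Comparing coefficients gives a system
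\[e_I^p-e_I+\sum_{J,\theta}n_{I,J,\theta}\,b^\theta c_{J,\theta}^{\,p}=a_I,\qquad n_{I,J,\theta}\in\F_p.\]
Let $Z$ be the variety it defines. Any field over which $Z$ has a point kills $\alpha$. Over $\overline K$, put $l_I=\sum n_{I,J,\theta}\,b^{\theta/p}c_{J,\theta}$ and $f_I=e_I+l_I$. The system becomes $f_I^p-f_I+l_I=a_I$. The linear forms $l_I$ are independent: if $I=J\sqcup\{i\}$ and $b^\theta=b_i$, the variable $c_{J,\theta}$ occurs in $l_I$ and in no other form. Thus $Z_{\overline K}$ is an affine space.
\end{proof}

The next proposition adapts to Milnor $\mathrm K$-theory the familiar use of Hilbert irreducibility to replace a zero-cycle on a curve by a closed point.

\begin{proposition}\label{merge}
Let $K$ be Hilbertian, let $q\geq1$, and let $z_1,\dots,z_s$ be distinct closed points of a regular integral projective $K$-curve $C$, with $s\geq 1$. Let $x_1,\dots,x_r\in\sum_iN_{K(z_i)/K}(\K_q(K(z_i)))$. Then there are infinitely many closed points $z\in C$ such that all the $x_j$ are norms from $K(z)$. If $K(z_1)/K$ is separable, one can take $K(z)/K$ separable.
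\end{proposition}

\begin{proof}
Fix one more closed point $z_0$, and write $x_j=\sum_{i=0}^sN_{K(z_i)/K}(y_{ij})$ with $y_{0j}=0$. Express each $y_{ij}$ as a sum of symbols, and lift their entries to functions that are units at $z_i$ and take the value $1$ at the other points among $z_0,\dots,z_s$. Summing over $i$, we get $y_j\in\K_q(K(C))$ specializing to $y_{ij}$ at each $z_i$. Let $\Sigma$ be the set of zeros and poles of all these functions. It contains none of the $z_i$.

By the Chinese remainder theorem on the affine curve $C\smallsetminus\{z_0\}$, there is $f\in K(C)$ that vanishes on $\Sigma$, has simple poles at $z_1,\dots,z_s$, and has no other pole except possibly $z_0$. Consider the finite morphism $f:C\to\mathbb P^1_K$ and the classes $w_j=N_{K(C)/K(f)}(y_j)$. Norms commute with residues \cite[\S7.4]{GS}, so $w_j$ is unramified on the affine line $\mathbb P^1_K\smallsetminus\{0\}$. By Milnor's exact sequence \cite[Thm.~7.2.1]{GS}, it belongs to $\K_q(K)$.

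Let $\lambda\neq0$ be a point of $\mathbb P^1(K)$, with uniformizer $\pi$. Taking the residue at $\lambda$ of $\{\pi,w_j\}=N(\{\pi,y_j\})$ gives
\[w_j=\sum_{f(z)=\lambda}e_z\,N_{K(z)/K}(y_j(z)),\]
where $e_z$ is the ramification index. For $\lambda=\infty$, this reads $w_j=x_j$. Now apply the Hilbertian property to the separable closure of $K(f)$ in $K(C)$. It provides infinitely many $\lambda\in K^\times$ whose fibre consists of a single point $z$, and then $x_j=N_{K(z)/K}(e_z\,y_j(z))$ for all $j$. If $K(z_1)/K$ is separable, $f$ is \'etale at $z_1$, so almost all of its fibres are \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $m=\delta-q$. Finite extensions of $K$ are Hilbertian \cite[Ch.~12]{FJ}. By Lemma \ref{tower}, it is thus enough to kill a given $m$-obstruction over $K$ by a finite admissible extension from which all the $x_j$ are norms.

\emph{Cohomology classes.} Let $\alpha\in H_\ell^{m+1}(L)$. If $m=0$, take a finite Galois extension $M/K$ killing $\alpha$. Lemma \ref{gen}, applied to the fields containing $M$, shows that $N_{M/K}$ is surjective.

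If $m\geq1$, Lemma \ref{gen} writes the $x_j$ as sums of norms from separable extensions $M_1,\dots,M_s$ that kill $\alpha$. Let $Z$ be given by Lemma \ref{split}. Using primitive elements, we find distinct closed points $z_i\in Z\times\A^1$ with residue fields $M_i$. By Bertini's theorem \cite{AK}, they lie on a smooth integral curve in $Z\times\A^1$. Proposition \ref{merge}, applied to its regular compactification, gives a separable closed point of this curve from which all the $x_j$ are norms. Its residue field kills $\alpha$.

\emph{Differential forms.} Here $\dim=\cd$, and we may assume that $[K:K^p]=p^{m+c}$ with $1\leq c\leq q$. Let $\mathcal N\subset\K_q(K)$ be generated by the norms from the fields $K(a_1^{1/p},\dots,a_c^{1/p})$, with $a_1,\dots,a_c$ being $p$-independent. Clearly $p^c\K_q(K)\subset\mathcal N$. A symbol $\{a_1,\dots,a_q\}$ whose first $c$ entries are $p$-independent is the norm of $\{a_1^{1/p},\dots,a_c^{1/p},a_{c+1},\dots,a_q\}$. Any other symbol has trivial $\dlog$, and hence is divisible by $p$ by the Bloch--Gabber--Kato theorem \cite[Thm.~9.5.2]{GS}. It follows that $\mathcal N=\K_q(K)$.

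Let $(a_{i1},\dots,a_{ic})$, for $1\leq i\leq s$, be the $p$-independent tuples needed to express the $x_j$. Choose distinct $\tau_i\in K$ and polynomials $g_k=\sum_ng_{kn}T^{pn}$ with $g_k(\tau_i)=a_{ik}$. Let $C$ be the regular projective curve with function field $K(T)(g_1^{1/p},\dots,g_c^{1/p})$. Its point above $\tau_i$ has residue field $K(a_{i1}^{1/p},\dots,a_{ic}^{1/p})$, for degree reasons. The $c$ vectors
\[\omega_k=\sum_nT^{pn}\,dg_{kn}\in\Omega^1_K\otimes_KK[T]\]
are independent at $T=\tau_1$, hence at almost every closed point of $C$. By Proposition \ref{merge}, all the $x_j$ are norms from such a point $z$. Since $g_k(z)$ is a $p$-th power in $K(z)$, the vectors $\omega_k(z)$ lie in the kernel of $\Omega^1_K\otimes_KK(z)\to\Omega^1_{K(z)}$. This map therefore has rank $\leq m$, and $K(z)$ kills $\Omega_K^{m+1}$.
\end{proof}

\section{Counterexamples}\label{s4}

\subsection{Countable fields that are neither special nor Hilbertian}

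\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $k=\overline\Q(u)$. Its absolute Galois group $G_k$ has cohomological dimension $1$ and surjects onto $A_5$. Order $\Delta=\Z[1/2]\times\Z_{(2)}^{\delta-1}$ lexicographically, and let $K$ be the henselization of the field $k(t^\gamma:\gamma\in\Delta)$, with $v(t^\gamma)=\gamma$. It is countable, with residue field $k$ and value group $\Delta$. Since $k$ has characteristic $0$ and contains all roots of unity,
\[G_K=I\times G_k,\qquad I\simeq\Z_2^{\delta-1}\times\prod_{\ell\neq2}\Z_\ell,\]
where $I$ is the inertia group. Hence $\cd(K)=\delta$. Set $\gamma=(1,0,\dots,0)$ and $x=ut^\gamma$.

Suppose that $x=N_{M/K}(y)$, where $M/K$ has ramification index $e$ and residue field $\bar M$ of degree $f$. Then $\gamma=ef\,v(y)\in f\Delta$, so that $f$ is a power of $2$. Moreover, $v(y)$ lies in $v(M^\times)\cap\Q\gamma$. This group contains $\Z[1/2]\gamma$ with finite index, and is therefore $2$-divisible. So $y$ is a unit $w$ times a square. As $t^\gamma$ is a square, passing to the residue field gives
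\[u\equiv N_{\bar M/k}(\bar w)^e\pmod{k^{\times2}}.\]
Since $u$ is not a square, $e$ is odd.

Now let $x$ be a universal norm for $F/K$. By the above, $G_F$ contains the factor $\Z_2^{\delta-1}$ of $I$, and its image in $A_5$ has $2$-power index. But $A_5$ has no subgroup of index $2$ or $4$, so this image is $A_5$. Thus a $2$-Sylow subgroup of $G_F$ contains an element $h$ with nontrivial image in the torsion-free group $G_k$. Together, $h$ and the central subgroup $\Z_2^{\delta-1}$ topologically generate a copy of $\Z_2^\delta$. Hence $\cd(F)=\delta$.
\end{proof}

\subsection{Uncountable special or Hilbertian fields}

We use a tower of function fields in the manner of Merkurjev \cite{Me}, while keeping track of countably many discrete valuations.

\begin{proof}[Proof of Theorem \ref{C}(ii)]
\emph{Step 1: an ambient ring.} Let $\Omega$ be an algebraically closed field of characteristic $0$ and cardinality $>\aleph_1$, and let $k=\Omega(a,b)$. Choose a regular extension $k^\sharp/k$ with $\cd(k^\sharp)\leq1$, for instance a pseudo-algebraically closed one \cite[\S13.4]{FJ}. Inside an algebraic closure $\overline E$ of $k^\sharp((x))$, consider the fields
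\[E_n=k^\sharp((x^{1/n!}))\quad(n\geq1),\qquad E_\infty=\bigcup_nk((x^{1/n!})).\]
They all have cohomological dimension $\leq2$. Let $R\subset\prod_{n<\infty}E_n$ be the ring of sequences that are eventually constant with value in $E_\infty$. It has projections $i_n:R\to E_n$ for $n\leq\infty$, and an element with no zero projection is invertible.

\emph{Step 2: construction of $K$.} Let $K'\subset R$ be a subfield of cardinality $\aleph_1$. Let $Y$ be either $\A^1_{K'}$ or the Weil restriction to $K'$ of a variety $\mathrm{Nrd}_D=c$, where $D$ is a central simple algebra over a finite extension $L/K'$ and $c\in L^\times$. We claim that $K'(Y)$ embeds into $R$ over $K'$.

By Suslin's theorem \cite[Cor.~24.9]{Su}, a field of characteristic $0$ has $\cd\leq2$ if and only if reduced norms are surjective over all its finite extensions. Hence, over each $E_n$, the affine variety $Y$ is isomorphic to a connected linear group, and so it is unirational. Choose a dominant rational map $\varphi$ from an affine space to $Y$ over $E_\infty$. Let $E'\subset\overline E$ be generated by the coefficients of $\varphi$ and by all the $i_n(K')$, for $n\leq\infty$. As $|E'|=\aleph_1$, we can evaluate $\varphi$ at elements of $\Omega$ that are algebraically independent over $E'$. This gives $y_\infty\in Y(E_\infty)$, generic over $E'$.

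For large $n$, the maps $i_n$ and $i_\infty$ agree on the equations of $Y$, and $y_\infty$ has coordinates in $E_n$. So $y_n:=y_\infty$ is a point of $Y(E_n)$ that is generic over $i_n(K')$. For the finitely many other $n$, choose such a generic point $y_n$ separately, by the same method. The resulting map $K'[Y]\to R$ is injective after each projection, so it extends to $K'(Y)$. The claim follows.

Choose algebraically independent elements $c_j,d_j\in\Omega$, indexed by $j<\omega_1$, and start with the field of constant sequences $\overline\Q(a,b,x,c_j,d_j:j<\omega_1)$. Adjoin, by transfinite induction, the generic points of the $\aleph_1$ varieties $Y$ defined over this field, and repeat the whole process $\omega$ times. The union $K\subset R$ has cardinality $\aleph_1$, and $\cd(K)\leq2$ by Suslin's theorem. It is Hilbertian. Indeed, an irreducible $g(T,X)\in K[T,X]$ is defined at some stage, and $g(\tau,X)$ is irreducible over $K$ whenever $\tau$ is the coordinate of a later step $Y=\A^1$, because all the steps are regular extensions.

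\emph{Step 3: bounding residue fields.} Fix a prime $\ell$, and let $F/K$ be an algebraic extension such that:
\begin{itemize}
\item[$(*)$] for each finite subextension $M$, some prime-to-$\ell$ power of $x$ lies in $N_{M/K}(M^\times)$.
\end{itemize}
This holds if $x$ is a universal norm for $F/K$. It also holds if $F$ contains the fixed field $K_\ell$ of an $\ell$-Sylow subgroup and $x$ is a universal norm for $F/K_\ell$. To prove the theorem for $K$ and $K_\ell$, it thus suffices to show that $\Br(F)\neq0$.

Let $n<\infty$. The valuation of $x$ in $E_n$ is $n!$. By $(*)$, some factor of $M\otimes_{K,i_n}E_n$ has a residue degree whose $\ell$-part divides $n!$. An inverse limit of nonempty finite sets is nonempty, so $i_n$ extends to an embedding $\sigma_n:F\to\overline E$ for which all the extensions $\sigma_n(M)E_n/E_n$ have this property. Let $k_n$ be the algebraic closure of $k$ in $\sigma_n(F)E_n$. Since $k^\sharp/k$ is regular, the degree of any finite subextension of $k_n/k$ divides one of these residue degrees. Hence $k_n$ is a prime-to-$\ell$ extension of a finite extension $k_n'$ of $k$.

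Each $k_n'/k$ is unramified outside a curve in $\A^2_\Omega$. These curves are defined over a countable field, so some point $(c_j,d_j)$ avoids all of them. Then every $k_n'$ embeds over $k$ into $\Omega((a-c_j))((b-d_j))$. It follows that the symbol algebra $\alpha=(a-c_j,b-d_j)_\ell$ is nontrivial over every $k_n'$, and hence over every $k_n$.

\emph{Step 4: conclusion.} Suppose that $\alpha$ splits over a finite subextension $M=K[T]/(g)$ of $F$. For each root $\rho\in\overline E$ of $i_\infty(g)$, Puiseux's theorem gives $E_\infty(\rho)=k_\rho E_\infty$ with $k_\rho/k$ finite. The map $\Br(k_\rho)\to\Br(k_\rho E_\infty)$ is injective, so $k_\rho$ splits $\alpha$. For $n$ large, we have $i_n(g)=i_\infty(g)$ and $k_\rho\subset k((x^{1/n!}))(\rho)$ for all $\rho$. Then $\sigma_n(T)$ is one of these roots, and $k_n$ contains the corresponding $k_\rho$. This contradicts Step 3.
\end{proof}

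\subsection{Totally ramified extensions with uncountable residue field}

In this subsection, $K=\F_p((t))^\sep$. For each $N$, an element $z\in K$ can be uniquely written as $\sum_{0\leq i<p^N}z_i^{p^N}t^i$. We call the $z_i\in K$ its \emph{coordinates of level $N$}, and we put $\gamma^N(z)=z_0$, as in the appendix of \cite{ILA}. To an additive polynomial $P=\sum_jc_jX^{p^j}$ over $K$ we attach the map
\[P^*:K\to K,\qquad P^*(d)=\sum_j\gamma^j(c_jd).\]
We will define Brauer classes $\beta_d$, for $d\in K^\times$, and show that splitting $\beta_d$ forces an equation $P^*(d)=0$. The following lemma allows us to avoid all these equations at once.

\begin{lemma}\label{add}
Let $(P_i)_{i\geq1}$ be additive polynomials over $K$ whose degrees tend to infinity. There exists $d\in K^\times$ with the following property. If $P\neq0$ is additive and if, for every $i$, one has $P\circ A_i=P_i\circ B_i$ for some nonzero additive $A_i,B_i\in K[X]$, then $P^*(d)\neq0$.
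\end{lemma}

\begin{proof}
Let $K_0\subset K$ be a countable field that contains $t$ and the coefficients of the $P_i$, and that is stable under taking coordinates. The coordinates of level $N$ define a homeomorphism $\F_p[[t]]\to\F_p[[t]]^{p^N}$. In the target, the zero set of a nonzero polynomial over $K_0$ is closed and nowhere dense. By Baire's theorem, there is $d\in\F_p[[t]]$ whose coordinates of level $N$ are algebraically independent over $K_0$, for each $N$.

Let $P=\sum_{j\leq n}c_jX^{p^j}$ be as in the statement, with $c_n\neq0$. Replacing $P(X)$ by $P(sX)$ multiplies $P^*$ by $s$. Comparing leading coefficients in $P\circ A_i=P_i\circ B_i$ for one $i$ with $\deg P_i\geq p^n$, we may thus assume that $c_n\in K_0$. Let $K_1$ be the algebraic closure of $K_0(c_0,\dots,c_{n-1})$ in $K$, and let $K_2=\bigcap_NK_1^{p^N}(t)$. The field $K_2$ consists of the elements all of whose coordinates lie in $K_1$, and it contains $K_0$.

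\emph{We claim that all the $c_j$ lie in $K_2$.} For $y\in\overline K$, consider Ore's adjoint $P^\dagger(y)=\sum_j(c_jy)^{1/p^j}$. It satisfies $(P\circ A)^\dagger=A^\dagger\circ P^\dagger$. Its zeros are the roots of the separable polynomial
\begin{equation}\label{ore}
c_nY+c_{n-1}^pY^p+\dots+c_0^{p^n}Y^{p^n}.
\end{equation}
As $K$ is separably closed, they lie in $K$, and hence in $K_1$. Let $y$ be one of them and put $z=P_i^\dagger(y)$. Then $B_i^\dagger(z)=0$, so $z\in K$ for the same reason. Being algebraic over $K_0(y)$, the element $z$ belongs to $K_1$. Write $P_i=\sum_{j\leq N}e_jX^{p^j}$ with $e_N\neq0$. The equality
\[z^{p^N}=e_Ny+(e_{N-1}y)^p+\dots+(e_0y)^{p^N}\]
shows that $y$ is separable over $K_0(z^{p^N})$. Therefore $y\in K_0(z^{p^N},y^{p^N})\subset K_1^{p^N}(t)$. Since $N$ is arbitrarily large, $y\in K_2$. Thus the roots and the linear coefficient of \eqref{ore} lie in $K_2$, and so do all its coefficients. The claim follows, because the coordinates of an element $c$ are among those of $c^p$.

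Now let $N\geq n$, and let $(d_i)$ be the coordinates of level $N$ of $d$. We have
\[P^*(d)=\sum_{i,j}\bigl(d_i^{\,p^{n-j}}\bigr)^{p^{N-n}}\gamma^j(c_jt^i).\]
By the claim, the $p^{N-n}$ coordinates of level $N-n$ of $P^*(d)$ are given by additive polynomials in the $d_i$ with coefficients in $K_1$. Their linear parts describe the surjective map $w\mapsto\gamma^n(c_nw)$ in coordinates, so they are linearly independent. If $P^*(d)=0$, the Jacobian criterion shows that the $d_i$ generate a field of transcendence degree at most $p^N-p^{N-n}$ over $K_1$. By the choice of $d$, this degree is at least $p^N-n$. This is absurd for $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
Let $F/\tilde K$ be totally ramified. By \cite{Ka82}, $\cd(\tilde K)=2$, so we must show that $\cd(F)\geq2$, and we are free to enlarge $F$. Since $K$ is separably closed, tame extensions do not change the residue field. We may thus assume that $\tilde K$ contains a primitive $p$-th root of unity $\zeta$, and that $F$ contains the maximal tame extension of $\tilde K$. Let $\pi$ be a uniformizer of $\tilde K$.

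\emph{Step 1: additive polynomials.} Call a finite subextension $M$ of $F/\tilde K$ a \emph{tower} if it is obtained by successive cyclic extensions of prime degree. Wild inertia is pro-$p$, so $F$ is a union of towers. The compositum of two towers is obtained from each of them by successive cyclic extensions of prime degree.

For a totally ramified cyclic extension of prime degree and $n\geq1$, the norm maps the unit groups $U^{\psi(n)}$ and $U^{\psi(n)+1}$ into $U^n$ and $U^{n+1}$ respectively, and it induces a nonzero additive polynomial on the quotients \cite[Ch.~V, \S3, Props.~4 and 5]{Se}. Hence, for a tower $M$ with uniformizer $\pi_M$, there are $s\geq1$ and a nonzero additive $P_M\in K[X]$ such that
\begin{equation}\label{norm}
N_{M/\tilde K}(1+\pi_M^sw)\equiv1+\pi P_M(\bar w)\pmod{\pi^2}\qquad(w\in\mathcal O_M).
\end{equation}
Here $s$ is the largest integer with $N(U_M^s)\not\subset U^2_{\tilde K}$, so $P_M$ only depends on $M$ and $\pi_M$. By transitivity, two towers satisfy $P_{MM'}=P_M\circ A=P_{M'}\circ B$ with $A$ and $B$ nonzero additive polynomials.

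If the degrees of the $P_M$ are unbounded, let $(P_i)$ be a sequence of these polynomials whose degrees tend to infinity. Otherwise, take $P_{M_0}$ of maximal degree. Then, for every $M$, it can be written $P_M\circ A$, and we set $P_i=P_{M_0}(X^{p^i})$. In both cases, Lemma \ref{add} provides $d\in K^\times$ with $P_M^*(d)\neq0$ for every tower $M$.

\emph{Step 2: a class that survives.} Choose lifts $\tilde d$ and $\tilde t$ in $\tilde K$, and put
\[a=(\zeta-1)^p\pi^{-1}\tilde d,\qquad\beta_d=\{1-a,\tilde t\}\in\K_2(\tilde K)/p.\]
The valuation of $a$ is positive and prime to $p$. By the Merkurjev--Suslin theorem, it suffices to show that $\beta_d$ does not vanish over any tower $M$. Suppose that it does.

Let $\tilde K'$ be the completion of $\tilde K(u)$ for the Gauss valuation. Its residue field is $K(u)$. Base change to $\tilde K'$ preserves uniformizers and ramification breaks. So \eqref{norm} holds for $M\tilde K'/\tilde K'$ with the same $s$, and with the same polynomial because $K$ is infinite. Define $b$ by $1-b=N_{M\tilde K'/\tilde K'}(1+\pi_M^su)$. The projection formula gives $\{1-a,1-b,\tilde t\}=0$ in $\K_3(\tilde K')/p$. On the other hand, the Steinberg relation for $(1-a)/(1-ab)$ yields
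\[\{1-a,1-b\}=\Bigl\{1-ab,\,-\frac{a(1-b)}{1-a}\Bigr\}.\]
On the right, the second entry has valuation prime to $p$, and $1-ab=1+(\zeta-1)^pw$ with $\bar w=d\,P_M(u)$. Kato \cite{Ka82} (see \cite[\S2.2]{ILA}) constructs an injection
\[H^3_p(K(u))\oplus H^2_p(K(u))\to\K_3(\tilde K')/p\]
that sends $\bar w\dlog\bar y\wedge\dlog\bar z$ to $\{1+(\zeta-1)^pw,y,z\}$ and $\bar w\dlog\bar z$ to $\{\pi,1+(\zeta-1)^pw,z\}$. Looking at the second summand, we find that $d\,P_M(u)\dlog t$ vanishes in $H^2_p(K(u))$.

The forms $y^pt^i\dlog t$ with $p\nmid i$ are exact. Hence, for $c\in K$, the forms $cu^{p^j}\dlog t$ and $\gamma^j(c)u\dlog t$ have the same class. It follows that the cyclic algebra $[P_M^*(d)u,t)$ is split over $K(u)$. But $P_M^*(d)\neq0$, so the corresponding Artin--Schreier extension is totally ramified at $u=\infty$. A unit that is a norm from it must reduce to a $p$-th power there, whereas $t\notin K^p$. This is a contradiction.
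\end{proof}

\section{Applications}\label{s5}

\subsection{Norm groups in arbitrary characteristic}

With Theorem \ref{A} in hand, the argument of \cite[Thm.~4.1]{ILA} goes through.

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{LS}, a given element of $\K_{q+r}(K)$ comes from a countable subextension of $K/K_0$ of dimension $\leq m+r$. Restriction preserves norm groups, so we may assume that $K$ is countable. The case $r=0$ is then clear. For $r\geq1$, the restriction-corestriction argument of \cite[Lem.~2.5]{ILA} allows us to assume that $K$ is $\ell$-special.

Consider $\{y,x\}$, with $y\in\K_q(K)$ and $x\in\K_r(K)$ a symbol. By Theorem \ref{A}, $x$ is a universal norm for some $F/K$ with $\dim F\leq m$. The hypothesis gives a finite subextension $M$ with $y_M\in N_q(Z_M/M)$. Write $x=N_{M/K}(x')$. By the projection formula, $\{y,x\}=N_{M/K}(\{y_M,x'\})$ lies in $N_{q+r}(Z_K/K)$.
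\end{proof}

\subsection{Higher Serre's conjecture II and the separable dimension}

We use the known cases of Serre's conjecture II for the separable dimension. Let $\sd(F)\leq2$, and let $G$ be an absolutely almost simple simply connected $F$-group. Then $H^1(F,G)=1$ in each of the following situations:
\begin{itemize}
\item[-] $G$ is classical and not trialitarian (\cite{Gi00} for inner type $A$, \cite{BFT} otherwise);
\item[-] $G$ is quasi-split and not of type $E_8$ \cite[Thm.~6.0.1]{Gi19};
\item[-] $G$ is of type $E_8$ and $F$ is $\ell$-special for some $\ell$ \cite[Thm.~8.4.1]{Gi19}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{E}]
The implication (b)$\Rightarrow$(a) is \cite[Prop.~4.11]{ILA}. Assume (a). By \cite[Cor.~4.14]{ILA}, we may suppose that $p>0$. By Lemma \ref{dim}(i), Theorem \ref{D} and \cite[Lem.~2.5]{ILA}, it suffices to prove the following: if $F$ is $\ell$-special of characteristic $p$ with $\sd(F)\leq2$, then every torsor $Z$ under a semisimple simply connected $F$-group $G$ without factors of type $E_6$ or $E_7$ has a zero-cycle of degree $1$.

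Suppose that $\ell\neq p$. The perfect closure of $F$ has $\cd\leq2$, so \cite[Cor.~4.14]{ILA} gives a zero-cycle of $p$-power degree on $Z$. Being smooth, $Z$ also has a separable closed point, whose degree is a power of $\ell$. These two degrees are coprime.

Suppose that $\ell=p$. We show that $H^1(F,G)=1$. By Shapiro's lemma, we may assume that $G$ is absolutely almost simple. Classical groups and groups of type $E_8$ are covered by the above list. Otherwise, $G$ has type $G_2$ or $F_4$, or it has trialitarian type $D_4$ and $p=3$. The centre of its quasi-split inner form $G_0$ then has order prime to $p$, and hence has trivial $H^2$. So $G$ is the twist of $G_0$ by an element of $H^1(F,G_0)=1$. Thus $G\simeq G_0$ and $H^1(F,G)=1$.
\end{proof}

\end{document}
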